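\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}
\swapnumbers
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\e}{\mathrm{e}}
\newcommand{\Ex}{\mathbb E\,}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\One}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\Si}{\Sigma}
\newcommand{\ti}{\tilde}

\begin{document}

\title{From a single cycle\\
 to necessary and sufficient conditions\\
 for moderate deviations\\ of renewal-reward processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the renewal-reward processes that satisfy the Gaussian
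moderate deviations principle (MDP). No moments are assumed. Criteria
are given for the whole moderate range, for each scale separately, and
for trajectories. If the waiting time has finite mean, the criterion
reduces to the usual normalization and one tail condition on a single
cycle.
\end{abstract}

\tableofcontents

\section*{Introduction}

Let $(\tau,X)$ be a pair of real random variables, $\tau>0$, with any
dependence between them. Its independent copies
$(\tau_1,X_1),(\tau_2,X_2),\dots$ are called \emph{cycles}. Put
\[
T_k=\tau_1+\dots+\tau_k,\quad S_k=X_1+\dots+X_k,\quad
N(t)=\max\{k\ge0:T_k\le t\}.
\]
We ask when the renewal-reward process $S(t)=S_{N(t)}$ satisfies MDP in
the form of the joint limit
\begin{equation}\label{mdp}
\lim_{x\to\infty,\,x/\sqrt t\to0}\frac1{x^2}
\ln\Pr\bigl(S(t)>x\sqrt t\,\bigr)=-\frac12 .
\end{equation}

Tsirelson \cite{Ts13} proved \eqref{mdp} assuming
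\begin{gather}
\Ex X=0,\qquad \Ex X^2=\Ex\tau<\infty,\label{norm}\\
\Ex\exp(\eps X^2-\tau)<\infty\quad\text{for some }\eps>0.\label{tsir}
\end{gather}
Condition \eqref{tsir} admits heavy tails, but for bounded $\tau$ it is
stronger than Cram\'er's condition. MDP for trajectories is known under
Cram\'er's condition and under weaker moment conditions
\cite{Bo19,LM21}. See also \cite{DG01,Ch01,CG04} for additive
functionals of recurrent Markov chains, and \cite{Za23} for large
deviations without exponential moments. For $\tau=1$, necessary and
sufficient conditions at a prescribed speed are due to Ledoux
\cite{Le92} and Eichelsbacher and L\"owe \cite{EL03}. We give necessary
and sufficient conditions for an arbitrary pair $(\tau,X)$.

When $\Ex\tau<\infty$ the answer depends on the number
\[
\ka=\liminf_{x\to\infty,\,x/\sqrt t\to0}\;-\frac1{x^2}
\ln\Bigl(t\,\Pr\bigl(\tau\le t,\ X>x\sqrt t\,\bigr)\Bigr),
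\]
which measures the cost of making the whole deviation in one cycle.

\begin{Theorem}\label{Th1}
Let $\Ex\tau<\infty$. Then \eqref{mdp} holds if and only if
\eqref{norm} holds and $\ka\ge\frac12$. Moreover, under \eqref{norm}
the function in \eqref{mdp} has lower limit $-\frac12$ and upper limit
$-\min(\ka,\frac12)$.
\end{Theorem}

Under \eqref{norm}, both \eqref{tsir} and Cram\'er's condition imply
$\ka=\infty$, while every $\ka\in(0,\infty)$ occurs
(Remark \ref{bern}, Example \ref{mix}). A version of Theorem \ref{Th1}
for $S(t)-ct$ is Theorem \ref{drift}.

Finiteness of $\Ex\tau$ is not necessary for \eqref{mdp}. To treat all
laws, we define for $\la,t>0$ the number $\eta=\eta(\la,t)\in\R$ by
\begin{equation}\label{eta}
\Ex\bigl(\exp(\la\min(X,\la t)-\eta\tau);\ \tau\le t\bigr)=1 .
\end{equation}
If $\Pr(\tau\le t)>0$, the left-hand side decreases continuously from
$\infty$ to $0$ as $\eta$ runs over $\R$, so the root exists and is
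unique. Otherwise we put $\eta=-\infty$.

\begin{Theorem}\label{Th2}
For an arbitrary pair $(\tau,X)$, \eqref{mdp} holds if and only if
\[
\lim_{\la\to0+,\,\la^2t\to\infty}\frac{\eta(\la,t)}{\la^2}=\frac12 .
\]
\end{Theorem}

Both theorems follow from a result on single scales. (That different
scales may behave differently was shown, for stationary processes, in
\cite{Ts12}.) Take positive numbers $\la_n,t_n$ with $\la_n\to0$,
$\la_n^2t_n\to\infty$. They generate a \emph{scale} $\Si$, whose
\emph{members} are all sequences $(\la'_n,t'_n)$ with
$\la'_n\asymp\la_n$, $t'_n\asymp t_n$. By $\lim_\Si$ we mean a common
limit along all members; $\varlimsup_\Si$ is the supremum over members
of the upper limits, and $\varliminf_\Si$ is the infimum of the lower
limits. We write
\[
\pi(\la,t)=\frac1{\la^2t}\ln\Pr\bigl(S(t)>\la t\bigr)
\]
and say that \emph{MDP holds on $\Si$} if $\lim_\Si\pi=-\frac12$. This
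covers MDP at a prescribed speed (Remark \ref{speed}). A sequence
$(\mu_n,s_n)$ is \emph{admissible} if $\mu_n\asymp\la_n$, $s_n=O(t_n)$
and $\mu_n^2s_n\to\infty$. Put
\[
\ka_\Si=\inf_{\text{admissible}}\;\liminf_{n\to\infty}\;
-\frac1{\mu_n^2s_n}
\ln\bigl(s_n\Pr(\tau\le s_n,\ X>\mu_ns_n)\bigr).
\]

\begin{Theorem}\label{Th3}
Let $\Si$ be a scale.

(a) For an arbitrary pair $(\tau,X)$, MDP holds on $\Si$ if and only if
$\lim_\Si\eta(\la,t)/\la^2=\frac12$.

(b) Under \eqref{norm}, $\varliminf_\Si\pi\ge-\frac12$ and
$\varlimsup_\Si\pi=-\min(\ka_\Si,\frac12)$. Hence MDP holds on $\Si$ if
and only if $\ka_\Si\ge\frac12$.
\end{Theorem}

Finally, we say that \emph{functional MDP holds on $\Si$} if, along
every member, the processes $Z(w)=S(wt)/(\la t)$, $w\in[0,1]$, satisfy
the large deviations principle in $D[0,1]$ (uniform metric, cylindrical
$\sigma$-field) with speed $\la^2t$ and Schilder's rate function $I$.
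Here $I(f)=\frac12\int_0^1f'(w)^2\,\mathrm dw$ for absolutely
continuous $f$ with $f(0)=0$, and $I(f)=\infty$ for other $f$.

\begin{Theorem}\label{Th4}
For an arbitrary pair $(\tau,X)$, functional MDP holds on $\Si$ if and
only if MDP holds on $\Si$ for both $(\tau,X)$ and $(\tau,-X)$, and
\begin{equation}\label{jumps}
\lim\nolimits_\Si\frac1{\la^2t}
\ln\frac{t\,\Pr(\tau\le t,\ |X|>\la t)}{\Ex\min(\tau,t)}=-\infty .
\end{equation}
\end{Theorem}

Equation \eqref{eta} is a truncated form of the equation
$\Ex\exp(\la X-\eta\tau)=1$. The latter, with the associated change of
measure, is used in \cite{GW94,Ts13}. The truncation cannot be omitted
(Example \ref{gauss}), and it allows us to replace the uniform renewal
theorem of \cite{Ts13} by optional stopping.

\numberwithin{equation}{section}

\section{Inequalities for a fixed time}\label{sect1}

Nothing is assumed here about the law of $(\tau,X)$. We use the notation
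\begin{gather*}
S^*(t)=\max_{0\le k\le N(t)}S_k,\qquad
q(s,t)=\inf_{r\in[s,t]}\Pr(S(r)>0),\\
U(t)=\sum_{k\ge0}\Pr(T_k\le t),\qquad
B(t,y)=U(t)\,\Pr(\tau\le t,\ X>y).
\end{gather*}
The sum of $\min(\tau_i,t)$ over $i\le N(t)+1$ lies in $[t,2t]$, so
Wald's identity gives
\begin{equation}\label{wald}
t\le U(t)\,\Ex\min(\tau,t)\le2t .
\end{equation}
The events $E_k=\{T_k\le t,\ \tau_{k+1}\le t,\ X_{k+1}>y\}$ satisfy
$\sum_{k\ge0}\Pr(E_k)=B(t,y)$. Therefore
\begin{equation}\label{union}
\Pr\bigl(X_i>y\text{ for some }i\le N(t)\bigr)\le B(t,y).
\end{equation}

The first lemma is an inequality of Ottaviani type.

\begin{lemma}\label{restart}
$q(s,t+s)\,\Pr(S^*(t)>y)\le\Pr(S(t+s)>y)$ for all $s,t,y>0$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the first $k$ with $S_k>y$. If $S^*(t)>y$ then
$T_\sigma\le t$. In this case $S(t+s)-S_\sigma$ is the value of an
independent copy of $S$ at the time $t+s-T_\sigma\in[s,t+s]$.
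\end{proof}

\begin{lemma}\label{big}
Let $t,y>0$ and $B=B(t,y)$. Then

(a) $\dfrac B{1+B}\le\Pr\bigl(X_i>y\text{ for some }i\le N(2t)\bigr)$;

(b) $q(t/2,t)\,\dfrac B{1+B}\le4\,\Pr(S^*(2t)>y)$.
\end{lemma}

\begin{proof}
Let $A_k\subset E_k$ be events determined by the first $k+1$ cycles.
Given these cycles, the expected number of $j>k$ for which $E_j$ occurs
is at most $B$. Conditioning on the first $k$ for which $A_k$ occurs,
we get
\[
\sum_k\Pr(A_k)\le(1+B)\,\Pr\Bigl(\bigcup_kA_k\Bigr).
\]
The choice $A_k=E_k$ gives (a).

For (b) take $A_k=E_k\cap\{S_k>0\}$. Each $A_k$ implies $S^*(2t)>y$.
Also $\sum_k\Pr(A_k)=BV/U(t)$, where $V=\sum_k\Pr(T_k\le t,\ S_k>0)$.
By \eqref{wald},
\[
\frac t2\,q(t/2,t)\le\int_0^t\Pr(S(r)>0)\,\mathrm dr
\le V\,\Ex\min(\tau,t)\le\frac{2tV}{U(t)} . \qedhere
\]
\end{proof}

Now fix $\la,t>0$, write $\eta=\eta(\la,t)$, and mark by a bar the
objects built from the rewards $\min(X_i,\la t)$. If $\eta>-\infty$
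then, by \eqref{eta},
\[
M_k=\exp(\la\bar S_k-\eta T_k)\,\One\{\tau_1,\dots,\tau_k\le t\}
\]
is a martingale of mean $1$. It is the density process of a probability
measure under which the cycles are again independent and identically
distributed, with positive waiting times. Under that measure
$N(r)<\infty$ a.s.\ for every $r$. Hence
\begin{equation}\label{stop}
\Ex M_\sigma=1\quad\text{for every stopping time }\sigma\le N(r)+1 .
\end{equation}

\begin{lemma}\label{mart}
(a) For $0<r\le t$, $y>0$ and $0<\theta<1$,
\begin{gather*}
\Pr(\bar S^*(r)>y)\le\e^{-\la y+\eta^+r},\qquad
\Ex\e^{\theta\la\bar S^*(r)}\le\frac{\e^{\theta\eta^+r}}{1-\theta},\\
\Pr(S^*(r)>y)\le\e^{-\la y+\eta^+r}+B(r,\la t).
\end{gather*}

(b) If $\eta\ge0$ then $\Ex\e^{\la\bar S(r)}\ge\e^{\eta r-\la^2t}$ for
all $r>0$.
\end{lemma}

\begin{proof}
(a) If $\eta=-\infty$ then $N(r)=0$ a.s.\ and the claims are trivial.
Otherwise $\bar S^*(r)>y$ implies $\sup_kM_k\ge\e^{\la y-\eta^+r}$, and
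Doob's inequality gives the first bound. Thus
$\la\bar S^*(r)-\eta^+r$ is stochastically dominated by a standard
exponential variable, which gives the second. The third follows from
the first and \eqref{union}.

(b) For $\sigma=N(r)+1$ we have $\bar S_\sigma\le\bar S(r)+\la t$ and
$T_\sigma>r$. Apply \eqref{stop}.
\end{proof}

\section{The general criterion}\label{sect2}

Our aim here is Theorem \ref{Th3}(a) and its consequence,
Theorem \ref{Th2}. From now on $\Si$ is a scale, $(\la,t)$ is an
arbitrary member of it with the index $n$ suppressed, and $v=\la^2t$.
All asymptotic notation refers to $n\to\infty$. Throughout this section
\emph{the law of $(\tau,X)$ may depend on $n$}; this will be used later.

We begin with the one-sided form of the G\"artner--Ellis argument.

\begin{lemma}\label{GE}
Let $v\to\infty$ and $v^{-1}\ln\Ex\e^{\theta vY}\to\theta^2/2$ for all
$\theta>0$, where $Y=Y_n$ are random variables. Then
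$v^{-1}\ln\Pr(Y>z)\to-z^2/2$ for all $z>0$.
\end{lemma}

\begin{proof}
The upper bound is Chebyshev's inequality with $\theta=z$. For the
lower bound take $\theta=z+\eps$, and tilt the law by a density
proportional to $\e^{\theta vY}$. Under the tilted law,
$v^{-1}\ln\Ex\e^{hvY}\to\theta h+h^2/2$ for $|h|<\theta$, so
$Y\to\theta$ in probability. Therefore
$\Pr(Y>z)\ge\frac12\e^{-\theta(\theta+\eps)v}\,\Ex\e^{\theta vY}$ for
large $n$. Let $\eps\to0$.
\end{proof}

\begin{lemma}\label{suff}
If $\lim_\Si\eta/\la^2=\frac12$ then MDP holds on $\Si$.
\end{lemma}

\begin{proof}
Mark by a tilde the objects built from the rewards $\min(X_i,3\la t)$.
Let $r=r_n\in[t/2,2t]$ and $\theta>0$.

Take $\rho>\theta$ and $L=\max(2,3/\rho)$. The member $(\rho\la,Lt)$
truncates the rewards at $\rho L\la t\ge3\la t$, so
Lemma \ref{mart}(a) gives
\[
\ln\Ex\e^{\theta\la\ti S(r)}\le\bigl(\tfrac12\theta\rho+o(1)\bigr)\la^2r .
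\]
Take $0<\eps\le3/\theta$. The member $(\theta\la,\eps t)$ truncates
them at $\eps\theta\la t\le3\la t$, so Lemma \ref{mart}(b) gives
\[
\ln\Ex\e^{\theta\la\ti S(r)}\ge
\bigl(\tfrac12\theta^2+o(1)\bigr)\la^2r-\eps\theta^2v .
\]
Let $\rho\downarrow\theta$ and $\eps\downarrow0$. By Lemma \ref{GE},
\begin{equation}\label{capped}
\frac1{\la^2r}\ln\Pr\bigl(\ti S(r)>z\la r\bigr)\to-\frac{z^2}2
\quad\text{for all }z>0 .
\end{equation}
Since $z$ and the sequence $r$ are arbitrary,
$\ti q(t/2,t)=\e^{-o(v)}$.

Lemma \ref{mart}(a) for the member $(\la,3t)$ gives
$\Pr(\ti S^*(2t)>2\la t)\le\e^{-v+o(v)}$. Lemma \ref{big}(b), applied
to the truncated rewards, now yields
\[
B(t,2\la t)=\ti B(t,2\la t)\le\e^{-v+o(v)} .
\]
By \eqref{union},
\[
\Pr(\ti S(t)>\la t)\le\Pr(S(t)>\la t)\le\Pr(\ti S(t)>\la t)+B(t,2\la t),
\]
and \eqref{capped} with $r=t$, $z=1$ completes the proof.
\end{proof}

For the converse we use the condition
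\begin{equation}\label{pos}
\lim\nolimits_\Si\frac1{\la^2t}\ln\Pr(S(t)>0)=0 .
\end{equation}
It implies $q(ct,Ct)=\e^{-o(v)}$ for all constants $0<c<C$, because
every sequence $(\la,r)$ with $r\in[ct,Ct]$ is a member of $\Si$.

\begin{lemma}\label{nec}
Assume \eqref{pos} and $\varlimsup_\Si\pi\le-b<0$. Then
\[
B(t,\la t)\le\e^{-bv/2+o(v)}\qquad\text{and}\qquad
\varlimsup\nolimits_\Si\frac\eta{\la^2}\le\frac1{4b}.
\]
\end{lemma}

\begin{proof}
Let $c,z,\eps>0$ be constants. By Lemma \ref{restart} and \eqref{pos},
\[
\Pr(S^*(ct)>z\la t)\le\e^{o(v)}\,\Pr\bigl(S((c+\eps)t)>z\la t\bigr).
\]
Using the member $\bigl(z\la/(c+\eps),(c+\eps)t\bigr)$ and letting
$\eps\to0$, we get
\begin{equation}\label{max}
\Pr(S^*(ct)>z\la t)\le\exp\Bigl(-\frac{bz^2}c\,v+o(v)\Bigr).
\end{equation}
The case $c=2$, $z=1$, together with Lemma \ref{big}(b), proves the
first claim.

For the second claim we need only consider those $n$ for which
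$\eta\ge0$. Fix $k>0$, and fix $L>0$ such that $bL^2>(k+1)(L+1)$. Put
\[
\sigma=\min\{j:T_j>kt\text{ or }\bar S_j>L\la t\},\qquad
Y=S^*((k+1)t).
\]
If $M_\sigma>0$ then $T_\sigma\le(k+1)t$, and so $\bar S_\sigma\le Y$.
Also $\bar S_\sigma\le(L+1)\la t$. We split \eqref{stop} according to
whether $\bar S_\sigma>L\la t$ or not:
\[
1\le\e^{(L+1)v}\,\Pr(Y>L\la t)
+\e^{-\eta kt}\,\Ex\e^{\la\min(Y,L\la t)} .
\]
The first term tends to $0$ by \eqref{max} and the choice of $L$. For
every $h>0$, again by \eqref{max}, the last expectation is at most
\[
\e^{hv}\Bigl(1+\sum_{j=1}^{\lceil L/h\rceil}\e^{jhv}\,\Pr(Y>jh\la t)\Bigr)
\le\exp\Bigl(\Bigl(h+\frac{k+1}{4b}+o(1)\Bigr)v\Bigr),
\]
since $z-bz^2/(k+1)\le(k+1)/(4b)$ for all $z$. Hence
$k\limsup\eta/\la^2\le h+(k+1)/(4b)$. Divide by $k$ and let
$k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th3}(a)]
Sufficiency is Lemma \ref{suff}. Suppose that MDP holds on $\Si$. Then
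$\Pr(S(t)>0)\ge\Pr(S(t)>\eps\la t)=\e^{-\eps^2v/2+o(v)}$ for every
$\eps>0$, which gives \eqref{pos}. By Lemma \ref{nec},
$\varlimsup_\Si\eta/\la^2\le\frac12$ and
$B(t,\la t)\le\e^{-v/4+o(v)}$. Lemma \ref{mart}(a) with $r=t/4$ gives
\[
\e^{-v/8+o(v)}=\Pr\bigl(S(t/4)>\la t/4\bigr)
\le\e^{-v/4+\eta^+t/4}+\e^{-v/4+o(v)} .
\]
Therefore $\eta^+\ge(\frac12+o(1))\la^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th2}]
Substitute $x=\la\sqrt t$. Each of the two joint limits has the stated
value if and only if it has this value on every scale. Apply
Theorem \ref{Th3}(a).
\end{proof}

\begin{remark}\label{speed}
Consider a fixed law and a speed function with $x(t)\to\infty$,
$x(t)/\sqrt t\to0$, such that $x(t'_n)\asymp x(t_n)$ whenever
$t'_n\asymp t_n\to\infty$. The relation
\[
x(t)^{-2}\ln\Pr\bigl(S(t)>zx(t)\sqrt t\,\bigr)\to-z^2/2
\quad\text{as }t\to\infty,\text{ for all }z>0,
\]
is equivalent to MDP on all scales generated by
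$(x(t_n)/\sqrt{t_n},t_n)$, $t_n\to\infty$. Indeed, by monotonicity in
$z$, such convergence is locally uniform.
\end{remark}

\section{Waiting times of finite mean}\label{sect3}

We turn to Theorems \ref{Th3}(b) and \ref{Th1}; the law of $(\tau,X)$
is fixed again. We use the following central limit theorem (CLT), a
consequence of Anscombe's theorem \cite[Ch.~1]{Gu09}: if
$\Ex\tau<\infty$, $\Ex X=0$ and $\Ex X^2<\infty$, then $S(t)/\sqrt t$
converges in law to the centered normal law of variance
$\Ex X^2/\Ex\tau$.

Until the proof of Theorem \ref{Th1} we assume \eqref{norm} and write
$m=\Ex\tau$. Then \eqref{pos} holds by CLT, $U(t)=O(t)$ by
\eqref{wald}, and $\ka_\Si\ge0$ by Chebyshev's inequality. Also,
\begin{equation}\label{small}
\Pr(\la X>1)+\Pr(\la^2\tau>1)=o(\la^2).
\end{equation}

For constants $a>0$ and $L\ge1$ put
\[
u=\la X-a\la^2\tau,\qquad D_L=\{\la X\le L,\ \la^2\tau\le L\}.
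\]
Let $\Psi(a)$ be the left-hand side of \eqref{eta} with $a\la^2$ in
place of $\eta$. Thus $\eta(\la,t)>a\la^2$ if and only if $\Psi(a)>1$.
As soon as $v>L$ we have
\[
\Psi(a)=\Ex(\e^u;D_L)+R_L(a),
\]
where $R_L(a)\ge0$ is the contribution of the complement of $D_L$.

\begin{lemma}\label{bulk}
$\Ex(\e^u;D_L)=1+(\frac12-a)m\la^2+o(\la^2)$.
\end{lemma}

\begin{proof}
The variables $\la^{-2}(\e^u\One_{D_L}-1-u)$ converge to $X^2/2$
pointwise. On $D_L$,
\[
0\le\e^u-1-u\le\tfrac12\e^Lu^2\le\e^L\la^2(X^2+a^2L\tau).
\]
Outside $D_L$ we have $1\le\la^2(X^2+\tau)$ and
$|1+u|\le\frac32+\frac12\la^2X^2+a\la^2\tau$. So these variables are
dominated by a constant multiple of $X^2+\tau$. It remains to note that
$\Ex u=-am\la^2$.
\end{proof}

\begin{lemma}\label{tail}
If $a\ge\frac12$ and $4a\ka_\Si>1$ then
$\lim_{L\to\infty}\limsup_nR_L(a)/\la^2=0$.
\end{lemma}

\begin{proof}
Choose $0<b<\ka_\Si$ and $h>0$ such that $\gamma=2\sqrt{ab}-1-ah>0$.
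Put $\xi=\la\min(X,\la t)$ and $\zeta=\la^2\tau$. For $v>L\ge2$,
\[
R_L(a)\le\Ex\bigl(\e^{\xi-a\zeta};\ \max(\xi,\zeta)>L\bigr).
\]
The part $\xi\le a\zeta$ contributes $o(\la^2)$ by \eqref{small}. On
the remaining part $L/2<\xi\le v$ and $\zeta<2\xi$. This part is
therefore covered by the cells
\[
C_{ij}=\{j<\xi\le j+1,\ (i-1)hj<\zeta\le ihj\},
\]
where $i,j$ are positive integers, $i\le\lceil4/h\rceil$ and
$L/2-1\le j\le v$. We have
\[
C_{ij}\subset\{\tau\le s,\ X>\mu s\},\qquad
s=\frac{ihj}{\la^2},\quad\mu=\frac\la{ih},\quad\mu^2s=\frac j{ih}.
\]
There is $j_0$ such that
$\Pr(\tau\le s,\ X>\mu s)\le s^{-1}\e^{-b\mu^2s}$ for all these cells
with $n,j\ge j_0$. Otherwise we could select violating pairs $(\mu,s)$
along a subsequence of $n$ with $j\to\infty$, and use $(\la,t)$ for the
other $n$. The result would be an admissible sequence contradicting
$b<\ka_\Si$.

Consequently, for large $L$ and $n$,
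\[
\Ex(\e^{\xi-a\zeta};C_{ij})\le\frac{\la^2}h
\exp\Bigl(1+j\Bigl(1+ah-aih-\frac b{ih}\Bigr)\Bigr)
\le\frac{\la^2}h\,\e^{1-\gamma j}.
\]
Summation over $i$ and $j$ gives at most
$\mathrm{const}\cdot\la^2\e^{-\gamma L/2}$, with a constant independent
of $L$ and $n$.
\end{proof}

Denote $\beta=\min(\ka_\Si,\frac12)$.

\begin{lemma}\label{index}
$\varlimsup_\Si\eta/\la^2=1/(4\beta)$, where $1/0=\infty$.
\end{lemma}

\begin{proof}
If $a>1/(4\beta)$ then $\Psi(a)<1$ for large $n$, by Lemmas \ref{bulk}
and \ref{tail}. If $a<\frac12$ then $\Psi(a)>1$ for large $n$, by
Lemma \ref{bulk}. It remains to consider $a>0$ with $4a\ka_\Si<1$, and
to find a member for which $\Psi(a)>1$ infinitely often.

Choose $b>\ka_\Si$ with $4ab<1$. There is an admissible sequence
$(\mu,s)$ such that
\[
s\,\Pr(\tau\le s,\ X>\mu s)\ge\e^{-b\mu^2s}
\]
for infinitely many $n$. Take a member with $\la=\mu/(2a)$ and
$t\ge\max(1,2a)\,s$. For large $n$ the event $\{\tau\le s,\ X>\mu s\}$
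is disjoint from $D_1$. On this event $\tau\le t$ and
\[
\la\min(X,\la t)-a\la^2\tau\ge\la\mu s-a\la^2s=\frac{\mu^2s}{4a}.
\]
Along the infinite set of $n$ chosen above,
\[
\frac{R_1(a)}{\mu^2}\ge\frac1{\mu^2s}
\exp\Bigl(\Bigl(\frac1{4a}-b\Bigr)\mu^2s\Bigr)\to\infty ,
\]
and so $\Psi(a)>1$ eventually, by Lemma \ref{bulk}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th3}(b)]
Lemmas \ref{nec} and \ref{index} show that $\varlimsup_\Si\pi\le-b$ is
impossible for $b>\beta$. Thus $\varlimsup_\Si\pi\ge-\beta$.

The opposite inequality is trivial if $\beta=0$. If $\beta>0$, apply
Lemma \ref{mart}(a) to the member $(2\beta\la,t/(2\beta))$ with $r=t$.
By Lemma \ref{index},
\[
\Pr(S(t)>\la t)\le\e^{-2\beta v+\beta v+o(v)}+B(t,\la t).
\]
Here $B(t,\la t)\le\e^{-\beta v+o(v)}$, since $U(t)=O(t)$ and $(\la,t)$
is admissible. Hence $\varlimsup_\Si\pi\le-\beta$.

For the lower limit, replace $X$ by $\min(X,1/\la_n)$, where
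$(\la_n,t_n)$ generates $\Si$. Along every member, the integrand of the
new $\Psi(a)$ is bounded uniformly in $n$. For large $n$ it equals
$\e^u$ on $D_1\cap\{\la_nX\le1\}$, and the complement of this event has
probability $o(\la^2)$. By Lemma \ref{bulk}, the new $\Psi(a)$ equals
$1+(\frac12-a)m\la^2+o(\la^2)$ for every $a>0$. So the new $\eta/\la^2$
tends to $\frac12$, and by Lemma \ref{suff} the new process satisfies
MDP on $\Si$. It does not exceed $S$, whence
$\varliminf_\Si\pi\ge-\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th1}]
Assume \eqref{norm}. We have $\ka=\inf_\Si\ka_\Si$, so by
Theorem \ref{Th3}(b) the upper limit is $-\min(\ka,\frac12)$ and the
lower limit is at least $-\frac12$. Letting first $t\to\infty$ and then
$x\to\infty$, we see from CLT that the lower limit equals $-\frac12$.

It remains to derive \eqref{norm} from \eqref{mdp} and
$\Ex\tau<\infty$. By Theorem \ref{Th2}, for every small $\la>0$ we have
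$\eta(\la,t)\le\la^2$ for all large $t$. By monotone convergence,
$\Ex\e^u\le1$, where $u=\la X-\la^2\tau$. Since $u\le\e^u-1$, we get
$\Ex X^+<\infty$ and $\Ex X\le\la\,\Ex\tau$. Thus
$\Ex X\in[-\infty,0]$.

If $\Ex X<0$ then $S(t)\to-\infty$ a.s. This is impossible, because
\eqref{mdp} with a large fixed $x$ gives $\liminf_t\Pr(S(t)>0)>0$. So
$\Ex X=0$ and $\Ex(\e^u-1-u)\le\la^2\,\Ex\tau$. By Fatou's lemma
$\Ex X^2\le2\,\Ex\tau$, and clearly $\Ex X^2>0$. Now CLT shows that the
iterated limit in \eqref{mdp} (first $t\to\infty$, then $x\to\infty$)
is $-\Ex\tau/(2\,\Ex X^2)$. Hence $\Ex X^2=\Ex\tau$.
\end{proof}

Rewards of nonzero mean can be treated as well.

\begin{theorem}\label{drift}
Let $c\in\R$ be such that $(\tau,X-c\tau)$ satisfies \eqref{norm}. Then
\eqref{mdp} holds with $S(t)-ct$ in place of $S(t)$ if and only if
$\ka\ge\frac12$ for the pair $(\tau,X-c\tau)$ and, in the case $c<0$,
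also $\Ex\e^{\eps\tau}<\infty$ for some $\eps>0$.
\end{theorem}

\begin{proof}
Let $S'$ be the process with rewards $X_i-c\tau_i$, and let
$A(t)=t-T_{N(t)}$. Then $Y(t)=S(t)-ct$ equals $S'(t)-cA(t)$. An
interval of length $1$ contains on average at most $U(1)$ renewals, so
\begin{equation}\label{age}
\Pr(A(t)\ge r)\le U(1)\sum_{j\ge0}\Pr(\tau>r+j).
\end{equation}
Thus the variables $A(t)$ are tight, and $\Pr(Y(t)>0)\to\frac12$ by
CLT. The process $Y$ equals $S'$ at renewal times and starts afresh
there. For fixed $\de>0$ and large $t$, the proof of
Lemma \ref{restart} therefore gives
\[
\Pr\bigl(Y((1+\de)t)>y\bigr)\ge\tfrac13\,\Pr(S'(t)>y)
\quad\text{for all }y>0 .
\]
Let $\de\to0$ and apply Theorem \ref{Th1} to $S'$. We find that the
lower bound in \eqref{mdp} always holds for $Y$, and that the upper
bound for $Y$ forces $\ka\ge\frac12$. If $c\ge0$ then $Y\le S'$, so
$\ka\ge\frac12$ is sufficient too.

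Let $c<0$. If $\tau$ has an exponential moment then, by \eqref{age},
$x^{-2}\ln\Pr(A(t)>\de x\sqrt t)\to-\infty$ for each $\de>0$. So the
upper bound passes from $S'$ to $Y$. Conversely, $Y(t)=|c|t$ when
$\tau_1>t$. Hence \eqref{mdp} for $Y$, with $x=\de\sqrt t$ and a small
fixed $\de$, gives $\Pr(\tau>t)\le\e^{-\de^2t/4}$ for large $t$.
\end{proof}

\section{Trajectories}\label{sect4}

No moments are assumed in this section, which is devoted to
Theorem \ref{Th4}. We call a sequence $p=p_n$ \emph{negligible} if
$v^{-1}\ln p\to-\infty$. By \eqref{wald}, condition \eqref{jumps} says
that $U(t)\,\Pr(\tau\le t,\ |X|>\la t)$ is negligible along every
member.

\begin{lemma}\label{fdd}
Let the law of $(\tau,X)$, possibly depending on $n$, satisfy MDP on
$\Si$ for both signs of $X$, and let $|X|\le\eps_n\la t$ with
$\eps_n\to0$. Fix an integer $d\ge1$. Put
$\Delta_j=S(jt/d)-S((j-1)t/d)$, and let $Z_d$ be the polygonal line
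interpolating $Z$ at the points $j/d$. Then, for all $\eps>0$ and
$(\theta_1,\dots,\theta_d)\in\R^d$,
\begin{gather}
\Pr\bigl(\|Z-Z_d\|_\infty>2\eps\bigr)\le\e^{-d\eps^2v/8+o(v)},
\label{osc}\\
\frac1v\ln\Ex\exp\Bigl(\la\sum_{j=1}^d\theta_j\Delta_j\Bigr)
\to\frac1{2d}\sum_{j=1}^d\theta_j^2 .\label{lap}
\end{gather}
\end{lemma}

\begin{proof}
Along every member, the truncation of $\pm X$ in \eqref{eta} has no
effect for large $n$. By Theorem \ref{Th3}(a), as proved in
Sect.~\ref{sect2}, $\lim_\Si\eta/\la^2=\frac12$ for both signs. Apply
Lemma \ref{mart}(a) to the members $(\rho\la,t)$, first with
$\rho=\eps d/2$ and then with $\rho\downarrow\theta>0$. We get
\begin{gather*}
\Pr\bigl((\pm S)^*(t/d)>\eps\la t/2\bigr)\le\e^{-d\eps^2v/8+o(v)},\\
\Ex\e^{\theta\la(\pm S)^*(t/d)}\le\e^{\theta^2v/(2d)+o(v)} .
\end{gather*}
Condition on the cycles numbered up to $N((j-1)t/d)+1$; they determine
$\Delta_1,\dots,\Delta_{j-1}$. On the $j$-th time interval, $S$ either
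stays constant, or makes one jump of size $o(\la t)$ and then follows
an independent copy of $S$ for a time at most $t/d$. This proves
\eqref{osc} and, by successive conditioning, the upper bound in
\eqref{lap}.

Next let all $\theta_j\ne0$, and fix $\de>0$. The root $\eta_j$ of the
equation $\Ex(\e^{\theta_j\la X-\eta_j\tau};\ \tau\le\de t)=1$ is
$(\frac12\theta_j^2+o(1))\la^2$. To a cycle $i$ with
$T_{i-1}\in[(j-1)t/d,\,jt/d)$ assign the weight
\[
\e^{\theta_j\la X_i-\eta_j\tau_i}\,\One\{\tau_i\le\de t\},
\]
and let $M$ be the product of the weights of all cycles beginning
before $t$. As in \eqref{stop}, $\Ex M=1$. Indeed, after the change of
measure each waiting time has conditionally one of $d$ laws on
$(0,\infty)$, so only finitely many cycles begin before $t$.

At most $d$ cycles straddle one of the points $jt/d$, and their rewards
are $o(\la t)$. If $M>0$, the cycles lying within the $j$-th interval
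have total length at least $t/d-2\de t$. Thus, for large $n$,
\[
\ln M\le\la\sum_j\theta_j\Delta_j
-\sum_j\eta_j\Bigl(\frac td-2\de t\Bigr)+o(v)
\]
with a nonrandom error term. Taking the expectation of $M$ and letting
$\de\to0$, we obtain the lower bound in \eqref{lap}. Finally,
convergence of finite convex functions on a dense subset of $\R^d$
extends to all of $\R^d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th4}]
Suppose that functional MDP holds. Evaluation at $w=1$ gives MDP for
both signs. The paths having a jump of absolute size at least $\frac12$
form a closed set on which $I=\infty$. Using the member $(\la,2t)$, we
see that $\Pr(|X_i|>\la t\text{ for some }i\le N(2t))$ is negligible.
Lemma \ref{big}(a), applied to $\pm X$, gives \eqref{jumps}.

Conversely, assume MDP for both signs and \eqref{jumps}, and fix a
member. Then $U(Kt)\,\Pr(\tau\le Kt,\ |X|>\eps\la t)$ is negligible for
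all constants $K,\eps>0$. By a diagonal argument it remains negligible
for some $K=K_n\to\infty$ and $\eps=\eps_n\to0$. Replace $X$ by $0$
when $|X|>\eps_n\la t$. By \eqref{union} this changes $S$ on $[0,K_nt]$
with negligible probability, and so affects neither MDP on $\Si$ nor
the desired conclusion. Now Lemma \ref{fdd} applies.

The limit in \eqref{lap} is finite and differentiable on $\R^d$. By the
G\"artner--Ellis theorem \cite[Th.~2.3.6]{DZ98}, the vectors
$(\Delta_j/(\la t))_{j\le d}$ satisfy the large deviations principle
with speed $v$ and rate function $\frac d2\sum_jz_j^2$. This is the
value of $I$ on the polygonal line with increments $z_j$. Let $F$ be a
closed measurable set and $F^{2\eps}$ its closed $2\eps$-neighborhood.
By \eqref{osc},
\[
\limsup\frac1v\ln\Pr(Z\in F)\le
-\min\Bigl(\inf_{F^{2\eps}}I,\ \frac{d\eps^2}8\Bigr).
\]
Let $d\to\infty$ and then $\eps\to0$. Since $I$ has compact level sets,
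the upper bound follows. If $I(f)<\infty$, the polygonal
interpolations $f_d$ converge to $f$ uniformly and $I(f_d)\le I(f)$.
For large $d$, the lower bound for $Z_d$ near $f_d$, combined with
\eqref{osc}, gives the lower bound for $Z$ on any ball around $f$.
\end{proof}

\section{Examples}\label{sect5}

We first compare the condition $\ka\ge\frac12$ with moment conditions.

\begin{remark}\label{bern}
Assume \eqref{norm}. If $\theta>0$, $C\ge0$ and
\begin{equation}\label{moment}
\Ex\Bigl(X^2\exp\frac{\theta X^2}{\tau+CX};\ X>0\Bigr)<\infty,
\end{equation}
then $\ka\ge\theta$. If \eqref{tsir} holds, or if
$\Ex\e^{\eps X}<\infty$ for some $\eps>0$, then $\ka=\infty$.
\end{remark}

\begin{proof}
On the event $\{\tau\le t,\ X>x\sqrt t\}$ with $x\ge1$, the integrand
is at least $t\exp\bigl(\theta x^2/(1+Cx/\sqrt t\,)\bigr)$. Markov's
inequality gives $\ka\ge\theta$.

For $C>0$ the integrand is at most $X^2\e^{\theta X/C}$. So an
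exponential moment of $X$ gives \eqref{moment} for every $\theta$, with
$C$ large. Under \eqref{tsir} take $C=1$ and any $\theta$. Where
$\eps X^2\le2\tau$, the integrand is at most $\e^{2\theta/\eps}X^2$.
Elsewhere it is at most
$\mathrm{const}\cdot\e^{\eps X^2/2}\le
\mathrm{const}\cdot\e^{\eps X^2-\tau}$.
\end{proof}

\begin{example}\label{mix}
Let $\Pr(\tau>t)=t^{-\alpha}$ for $t\ge1$, where $\alpha>1$. Let
$X=\sqrt\tau\,Y$, where $Y$ is independent of $\tau$, $\Ex Y=0$,
$\Ex Y^2=1$, and $\ln\Pr(Y>y)\sim-by^2$ for some $b\in(0,\infty)$.
Remark \ref{bern} with $C=0$ gives $\ka\ge b$. The bound
\[
\Pr(\tau\le t,\ X>x\sqrt t\,)\ge
\Pr\bigl((1-\eps)t<\tau\le t\bigr)\,\Pr\bigl(Y>x/\sqrt{1-\eps}\,\bigr),
\]
used with $x=t^{1/4}$, gives $\ka\le b$. Thus \eqref{mdp} holds exactly
when $b\ge\frac12$. For every $b$, \eqref{tsir} fails and
$\Ex|X|^{2\alpha}=\infty$. The same bound shows that \eqref{jumps}
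fails on the scale $\la=t^{-1/4}$.
\end{example}

\begin{example}
The times $s\ll t$ cannot be left out of the definition of $\ka_\Si$.
Let $\Pr(\tau>t)=t^{-2}$ for $t\ge1$, and let $X=\pm c\,\tau^{2/3}$
with an independent symmetric sign and $c^2=2/3$, so that \eqref{norm}
holds. On the scale $\la=t^{-1/6}$ the event $\{\tau\le t,\ X>\la t\}$
is eventually impossible along every member. However, for $s=\la^{-3}$
and $\mu=c\la/2$ we have $\Pr(\tau\le s,\ X>\mu s)\asymp s^{-2}$ and
$\mu^2s\asymp s^{1/3}$. So $\ka_\Si=0$, and MDP fails on this scale.
\end{example}

The last two examples include waiting times of infinite mean.

\begin{example}\label{gauss}
Let $\tau$ be arbitrary and $X=\sqrt\tau\,G$, where $G$ is standard
normal and independent of $\tau$. The untruncated equation
$\Ex\exp(\la X-\eta\tau)=1$ has the root $\la^2/2$ for every law of
$\tau$. Nevertheless, \eqref{mdp} holds if and only if
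\begin{equation}\label{feller}
\limsup_{t\to\infty}\frac{t\,\Pr(\tau>t)}{\Ex(\tau;\ \tau\le t)}<\infty .
\end{equation}
For instance, it holds when $\Pr(\tau>t)\sim t^{-\alpha}$ with any
$\alpha>0$, and fails when $\Pr(\tau>t)\sim1/\ln t$.
\end{example}

\begin{proof}
If \eqref{mdp} holds, Theorem \ref{Th2} provides a fixed $v$ such that
$\eta(\la,t)\ge0$ for $\la=\sqrt{v/t}$ and all large $t$. By convexity
of the exponential,
\[
1\le\Ex(\e^{v\tau/(2t)};\ \tau\le t)
\le\Pr(\tau\le t)+\e^{v/2}\,\Ex(\tau/t;\ \tau\le t),
\]
which gives \eqref{feller}.

Conversely, assume \eqref{feller}. Clearly $\eta(\la,t)\le\la^2/2$. Let
$0<a<\frac12$, $\gamma=\frac12-a$ and $v=\la^2t$. For $s\le t/2$ put
$w=\la^2s\le v/2$. By Chebyshev's inequality, for large $v$,
\[
\Ex\e^{\la\min(\sqrt sG,\la t)-aw}
\ge\e^{\gamma w}\,\Pr(\sqrt sG+\la s\le\la t)
\ge(1+\gamma w)\Bigl(1-\frac{4w}{v^2}\Bigr)\ge1+\frac{\gamma w}2 .
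\]
Hence the left-hand side of \eqref{eta} at $\eta=a\la^2$ is at least
\[
1-\Pr(\tau>t/2)+\frac{\gamma v}{2t}\,\Ex(\tau;\ \tau\le t/2).
\]
By \eqref{feller} this exceeds $1$ for large $v$ and $t$. So
$\eta(\la,t)>a\la^2$, and Theorem \ref{Th2} applies.
\end{proof}

\begin{example}
Let $X=1$ and $\Pr(\tau>t)\sim\sqrt{2/(\pi t)}$, as for the returns of
the simple random walk to the origin. Then
$1-\Ex\e^{-\eta\tau}\sim\sqrt{2\eta}$ as $\eta\to0+$, and
$\Pr(\tau>t)=o(\la)$ when $\la^2t\to\infty$. So the left-hand side of
\eqref{eta} at $\eta=a\la^2$ is $1+(1-\sqrt{2a}\,)\la+o(\la)$, and
\eqref{mdp} holds by Theorem \ref{Th2}. This recovers a known MDP for
occupation times (cf.\ \cite{Ch01}). It shows that without
$\Ex\tau<\infty$ even the condition $\Ex X=0$ is not necessary.
\end{example}

\end{document}
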